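\documentclass[12pt,a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=29mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{ind}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\newcommand{\CC}{\mathbf C}
\newcommand{\KK}{\mathbf K}
\newcommand{\RR}{\mathbf R}
\newcommand{\NN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}

\title[The signature of Hecke-induced forms]{The signature of Hecke-induced forms and\\ representations of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

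\begin{abstract}
Let $X$ be a thick, locally finite, semi-regular building without spherical factor. We determine, up to isometry, the form induced by an arbitrary Hermitian module of its Iwahori--Hecke algebra. A finite negative index is either preserved or becomes infinite, and the sufficient condition of Caprace--Lou\'e--Thom for the first case is also necessary. For a Weyl-transitive group without finite quotients, every irreducible representation of finite non-zero index is Hecke-induced. For irreducible $X$, we decide when infinite-dimensional ones exist. If the rank is at least three and all panels have at least four chambers, they exist either for every index $p\geq 1$ or for none.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a thick, locally finite, semi-regular building of type $(W,S)$, with $S$ finite. Thus every $s$-panel has $q_s+1\geq 3$ chambers. Let $H=\KK_{\mathbf q}[W]$ be the Iwahori--Hecke algebra over $\KK\in\{\RR,\CC\}$, with generators $(e_s)_{s\in S}$. To a Hermitian $H$-module $(V,\varphi)$ one associates the \textbf{Hecke-induced module}
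$$\Ind(V)=C_c(X)\otimes_H V,$$
on which $\Aut(X)$ preserves a Hermitian form $\Ind(\varphi)$. What is the signature of that form?

For Bruhat--Tits buildings, Borel \cite{Borel} asked whether positivity is preserved, and this was confirmed by Matsumoto, Barbasch--Moy and Ciubotaru \cite{Mat,BM89,BM93,Ciu}. Caprace, Lou\'e and Thom recently treated arbitrary types and indefinite forms. Their main result \cite[Theorem~4.8]{CLT} assumes that the spherical residues of $X$ have transitive automorphism groups, that $\varphi$ is non-degenerate of negative index $i_-(\varphi)=p<\infty$, and that
\begin{itemize}
\item[$(*)$] for every spherical $J\subseteq S$, the operators $q_s^{-1}e_s$ with $s\in J$ act trivially on a common negative definite subspace of dimension $p$.
\end{itemize}
It concludes that $i_-(\Ind(\varphi))=p$.

Our first result makes none of these assumptions, and identifies the induced form itself. We write $V_s=\ker(e_s+1)\leq V$, and $E^{(\NN)}$ for the orthogonal direct sum of countably many copies of a Hermitian space $E$.

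\begin{thmintro}\label{thm:A}
Let $(V,\varphi)$ be any Hermitian $H$-module.
\begin{enumerate}[label=(\roman*)]
\item $\Ind(V)$ is the orthogonal direct sum of $V$ and of countably many spaces, each isometric to an orthogonal summand of some $V_s$.
\item If $(W,S)$ has no spherical irreducible factor, there is an isometry
$$\Ind(V)\cong V\perp\Big(\bigoplus_{s\in S}V_s\Big)^{(\NN)},$$
where the sum over $S$ is orthogonal.
\end{enumerate}
\end{thmintro}

We call $V$ \textbf{locally positive} if every $V_s$ is positive definite.

\begin{corintro}\label{cor:B}
Suppose that $\varphi$ is non-degenerate and $i_-(\varphi)=p<\infty$. Then $\Ind(\varphi)$ is non-degenerate, and the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $i_-(\Ind(\varphi))=p$.
\item $V$ is locally positive.
\item Condition $(*)$ holds.
\end{enumerate}
If they fail and $(W,S)$ has no spherical factor, then $i_-(\Ind(\varphi))=\infty$.
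\end{corintro}

For the remaining statements, \emph{we assume that $(W,S)$ has no spherical factor, and we let $G$ be a totally disconnected locally compact group acting continuously, properly and Weyl-transitively on $X$}. Let $B$ be a chamber stabilizer. A \textbf{Pontryagin space of index $p$} is the orthogonal sum of a complex Hilbert space and a negative definite space of dimension $p<\infty$. A \textbf{representation of index $p$} is a continuous, form-preserving linear action on such a space. Irreducibility always refers to closed subspaces. Our next result says that Hecke-induction is the only source of these representations, with no a priori assumption on $B$-fixed vectors.

\begin{thmintro}\label{thm:C}
Suppose that $G$ has no proper open subgroup of finite index. Every representation $V$ of index $p$ is the orthogonal sum of the completion of $\Ind(V^B)$ and a unitary representation. For $p\geq1$, the map $V\mapsto V^B$ is a bijection, up to equivalence, from the irreducible representations of index $p$ onto the irreducible locally positive $H$-modules on Pontryagin spaces of index $p$.
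\end{thmintro}

One then wants to know which indices occur. Rank one Lie groups have irreducible representations of arbitrarily large index, see \cite{MoPy}. The automorphism group of a regular tree has some of index one \cite{BIM} and none of larger index \cite{Viola1}. For general buildings, examples are obtained in \cite{CLT} from the geometric Hecke module. When $(W,S)$ is $2$-spherical, that module is canonical and accounts for a single index, namely the number of negative eigenvalues of its Gram matrix $M$ (see \S\ref{sec:laplace}).

\begin{thmintro}\label{thm:D}
Suppose that $(W,S)$ is irreducible. Let $\mathcal I$ be the set of $p\geq1$ such that $G$ has an infinite-dimensional irreducible representation of index $p$.
\begin{enumerate}[label=(\roman*)]
\item If $(W,S)$ is $2$-spherical and $M$ is positive semi-definite, then $\mathcal I$ is empty.
\item In all other cases $1\in\mathcal I$.
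\item In the situation of (ii), suppose that $|S|\geq3$, and that either $q_s\geq3$ for all $s$, or $(W,S)$ is not $2$-spherical. Then $\mathcal I$ contains every $p\geq1$, and each $p$ is realized by uncountably many inequivalent representations.
\end{enumerate}
\end{thmintro}

For example, a complete Kac--Moody group of irreducible non-spherical type and rank $\geq 3$, over a finite field of order $\geq3$, acts irreducibly either on all of the infinite-dimensional symmetric spaces $X_p(\CC)$, or on none of them. We have not been able to decide whether (iii) persists for $2$-spherical types when some $q_s$ equals~$2$.

The proof of (i) also gives a fixed point theorem.

\begin{corintro}\label{cor:E}
If $(W,S)$ is $2$-spherical and $M$ is positive definite, every representation of $G$ of index $p$ stabilizes a negative definite subspace of dimension $p$.
\end{corintro}

By \cite[Proposition~4.16]{CLT}, this covers all irreducible affine types of rank $\geq3$. For algebraic groups, such a result is due to Viola \cite{Viola2}, who allows more general targets but restricts the local field.

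\medskip
Theorem~\ref{thm:A} builds on two ideas from \cite{CLT}: an exhaustion by spherical residues, and the orthogonality coming from projections to residues. We apply them once, to an $H$-valued scalar product on $C_c(X)$, and obtain an orthogonal basis that serves all modules. For Theorem~\ref{thm:D}, we cut the geometric module along the Coxeter diagram and complete the pieces with $\ell^2$-spaces on convex subsets of $W$. The pieces can be reglued with matrix parameters.

\section{Buildings}

We use \cite{AB} as a general reference, and identify $X$ with its set of chambers. The Weyl distance is $\delta$ and the gallery distance is $\dist$. If $R$ is a residue, $x\in R$ and $y'=\proj_R(y)$, then $\delta(x,y)=\delta(x,y')\delta(y',y)$, and the lengths add up.

\begin{proposition}[{\cite[Proposition~2.5]{CLT}}]\label{prop:exh}
There are spherical residues $R_0,R_1,\dots$ covering $X$ such that the sets $Y_n=R_0\cup\dots\cup R_n$ satisfy $\proj_{R_{n+1}}(Y_n)\subseteq Y_n$.
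\end{proposition}

After inserting a chamber of $R_0$ at the start of the sequence, we may assume that $R_0=\{c_0\}$.

If $(W,S)$ has no spherical factor, then repeating a list of the elements of $S$ indefinitely gives an infinite reduced word. This is Speyer's theorem \cite{Speyer}, applied to each factor.

\begin{lemma}\label{lem:panel}
Suppose that $(W,S)$ has no spherical factor. For every finite $Y\subset X$ and every $s\in S$, there is an $s$-panel $\sigma$ such that $\proj_\sigma$ is constant on $Y$.
\end{lemma}
\begin{proof}
Let $(x_i)_{i\geq 0}$ be a gallery whose type is the above word. It is minimal, so for $y\in Y$ the non-increasing sequence $\dist(y,x_i)-i$ is bounded below. For large $i$ we therefore have $\dist(y,x_{i+1})>\dist(y,x_i)$ for all $y\in Y$. This means that $Y$ projects to $x_i$ on the panel containing $x_i$ and $x_{i+1}$. Infinitely many of these panels have type $s$.
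\end{proof}

\section{Hecke algebras and Hecke-induced modules}

\subsection{An $H$-valued scalar product}

Let $(e_w)_{w\in W}$ be the standard basis of $H$, with $e_w^*=e_{w^{-1}}$. Let $q_w$ be the product of the $q_s$ along a reduced word for $w$, and put
$$T_w=q_w^{-1}e_w,\qquad Q_s=\frac{q_s-e_s}{q_s+1}.$$
The quadratic relation says that $Q_s$ is a projection. A module is \textbf{Hermitian} if $\varphi(av,v')=\varphi(v,a^*v')$ for all $a\in H$. We have $V_s=Q_sV$.

Let $\tau(a)$ be the coefficient of $e_1$ in $a$. Then $\tau(T_ue_w)$ equals $1$ if $uw=1$, and $0$ otherwise. In particular $\tau(a^*a)>0$ for $a\neq0$. So for spherical $J$, the subalgebra $H_J$ generated by $(e_s)_{s\in J}$ is a finite-dimensional $C^*$-algebra over $\KK$.

The space $C_c(X)$ is a right $H$-module via $\one_xe_w=\sum_{\delta(x,y)=w}\one_y$, see \cite[Lemma~4.1]{CLT}. Define an $H$-valued sesquilinear map, linear in the second variable, by
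$$[\one_y,\one_x]=T_{\delta(y,x)}.$$
Evaluating on basis vectors gives
\begin{equation}\label{eq:trace}
[g,f]^*=[f,g],\qquad \tau([g,f]a)=\langle fa,g\rangle_{\ell^2(X)}.
\end{equation}
The second identity determines $[g,f]$, and so it implies $[g,fa]=[g,f]a$. The induced form of \cite[\S4.3]{CLT} is
$$\Ind(\varphi)(f\otimes v,g\otimes v')=\varphi([g,f]v,v').$$

\begin{proposition}\label{prop:basis}
The $H$-module $C_c(X)$ has a countable generating family $f_0=\one_{c_0},f_1,f_2,\dots$ such that $[f_i,f_j]=0$ for $i\neq j$, and $a_i=[f_i,f_i]$ is a projection with $f_ia_i=f_i$. For each $i\geq1$, there is $s\in S$ with $a_i\leq Q_s$.
\end{proposition}
\begin{proof}
Suppose that we have such a family, supported on $Y=Y_n$, that generates $C_c(Y)H$. Let $J$ be the type of $R=R_{n+1}$. The $H_J$-module $C_c(R)$ is unitary for the $\ell^2$-product. Write the orthogonal complement of $C_c(Y\cap R)H_J$ in it as an orthogonal sum of simple submodules. By \eqref{eq:trace}, $\ell^2$-orthogonal $H_J$-submodules of $C_c(R)$ are also orthogonal for $[\cdot,\cdot]$.

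Let $L$ be one of these simple summands. Since $Y\cap R$ is non-empty, $L$ does not consist of constant functions. Hence $LQ_s\neq0$ for some $s\in J$. Choose a minimal projection $a\leq Q_s$ of $H_J$ and a non-zero $f=fa\in L$. Then $[f,f]$ is a self-adjoint element of $aH_Ja$, hence a real multiple of $a$. The multiple is positive by \eqref{eq:trace}, so we can arrange that $[f,f]=a$. For $y\in Y$, the chamber $y'=\proj_R(y)$ lies in $Y\cap R$, and therefore
$$[f,\one_y]=[f,\one_{y'}]\,T_{\delta(y',y)}=0.$$
Adding one such $f$ for each $L$ gives the required family for $Y_{n+1}$.
\end{proof}

\subsection{The induced form}

If $x\neq x'$ lie in an $s$-panel $\sigma$, then $g=\one_x-\one_{x'}$ satisfies $[g,g]=2(1-T_s)=2(1+q_s^{-1})Q_s$. After rescaling $g$, we have
\begin{equation}\label{eq:g}
gQ_s=g,\qquad [g,g]=Q_s,\qquad [g,\one_y]=0\ \text{ if }\proj_\sigma(y)\notin\{x,x'\}.
\end{equation}

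\begin{proof}[Proof of Theorem~\ref{thm:A}]
The map $\bigoplus_i a_iH\to C_c(X)$ sending $(h_i)$ to $\sum f_ih_i$ is onto. It is injective because $h_i=[f_i,\sum_jf_jh_j]$. Hence $\Ind(V)$ is the orthogonal direct sum of $V$ and the spaces $a_iV$ for $i\geq1$. This proves (i).

For (ii), put $\mathcal A=\bigoplus_{i\geq1}a_iV$ and $\mathcal D=(\bigoplus_sV_s)^{(\NN)}$. By (i) we can write $\mathcal D\cong\mathcal A\perp\mathcal A'$, and Eilenberg's swindle gives
$$\mathcal D\cong\mathcal A^{(\NN)}\perp\mathcal A'^{(\NN)}\cong\mathcal A\perp\mathcal D.$$

Next, let $(s_n)$ be a sequence containing each element of $S$ infinitely often. By Lemma~\ref{lem:panel} and thickness, we can successively choose $g_n$ as in \eqref{eq:g}, with $s=s_n$, orthogonal to $C_c(Y_n)$ and to the earlier $g_m$. For each $f\in C_c(X)$, the sum $\sum_ng_n[g_n,f]$ is finite. It defines a self-adjoint idempotent endomorphism of the $H$-module $C_c(X)$, which kills $f_0$ and has image $\bigoplus g_nH\cong\bigoplus Q_{s_n}H$. Thus $\mathcal D$ is an orthogonal summand of $\mathcal A$. As $\mathcal D\cong\mathcal D\perp\mathcal D$, we get $\mathcal A\cong\mathcal A\perp\mathcal D\cong\mathcal D$.
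\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Orthogonal summands of $V$ are non-degenerate. So Theorem~\ref{thm:A} gives the non-degeneracy of $\Ind(\varphi)$, the implication (b)$\Rightarrow$(a), and the last assertion. Applying \eqref{eq:g} to three chambers of a panel shows that $V\perp V_s$ embeds in $\Ind(V)$, whence (a)$\Rightarrow$(b). Taking $J=\{s\}$ gives (c)$\Rightarrow$(b).

Assume (b), and let $J$ be spherical. Let $E_J\in H_J$ be the central projection of the character $T_w\mapsto1$. In every other simple factor of $H_J$, some $Q_s$ has a non-zero component. So $1-E_J$ is an orthogonal sum of projections $z^*z$, each with $zz^*\leq Q_s$ for some $s$. Since $z$ maps $z^*zV$ isometrically into $V_s$,
\begin{equation}\label{eq:EJ}
(1-E_J)V\text{ is positive definite.}
\end{equation}
Hence $E_JV$ has negative index $p$, which is (c).
\end{proof}

\section{Representations of finite index}

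From now on $\KK=\CC$. We use the following facts on a Pontryagin space of index $p$, see \cite[Ch.~IX]{Bognar}. A closed non-degenerate subspace is an orthogonal summand, and is itself a Pontryagin space. Every bounded self-adjoint operator has an invariant non-positive subspace of dimension $p$ (Pontryagin's theorem). Moreover, the negative definite subspaces of dimension $p$, which we call \textbf{maximal negative}, form a complete CAT($0$) space \cite{Duchesne}. So a compact group acting continuously stabilizes one of them.

A \textbf{Pontryagin module} is a Hermitian $H$-module on a Pontryagin space. A vector is \textbf{fixed} if it is killed by all $Q_s$.

\subsection{The Laplacian}\label{sec:laplace}

Put $\Delta=\sum_sQ_s$. In a locally positive module, the number $\varphi(\Delta v,v)=\sum_s\varphi(Q_sv,Q_sv)$ is positive unless $v$ is fixed.

\begin{lemma}\label{lem:N}
Let $V$ be a locally positive Pontryagin module of index $p$ without non-zero fixed vectors. The eigenvectors of $\Delta$ with negative eigenvalue span a maximal negative subspace $N$, and $\Delta\geq0$ on $N^\perp$. If $p\geq 1$ and the compressions to $N$ of the elements of $H$ act irreducibly, then $\overline{HN}$ is an irreducible Pontryagin module of index $p$.
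\end{lemma}
\begin{proof}
Let $N$ be a $\Delta$-invariant non-positive subspace of dimension $p$. An isotropic $v\in N$ is orthogonal to $N$, so $\varphi(\Delta v,v)=0$ and $v=0$. Thus $N$ is negative definite, and the first assertion follows.

The radical of a closed submodule $L$ is an isotropic submodule. It consists of fixed vectors, so it vanishes. Hence $V=L\perp L^\perp$ and $N=(N\cap L)\perp(N\cap L^\perp)$. It follows that $N\cap L$ is invariant under the compressions. If these act irreducibly, then $\overline{HN}$ is contained in $L$ or in $L^\perp$.
\end{proof}

Let $m=m_{s,t}$ be finite. By \cite{FH} we have $m\in\{2,3,4,6,8\}$. By \cite{KS}, the simple $H_{\{s,t\}}$-modules of dimension $>1$ are two-dimensional, and are indexed by the integers $1\leq l<m/2$. In the $l$-th one, $Q_s$ and $Q_t$ project onto two lines whose angle has cosine
$$\varepsilon^{(l)}_{s,t}=\left(\frac{q_s+q_t+2\sqrt{q_sq_t}\cos(2\pi l/m)}{(q_s+1)(q_t+1)}\right)^{1/2}.$$
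Put $\varepsilon_{s,t}=\varepsilon^{(1)}_{s,t}$ if $m\geq3$, and $\varepsilon_{s,t}=0$ if $m=2$. For $2$-spherical $(W,S)$, the matrix $M$ of the introduction has diagonal entries $1$ and off-diagonal entries $-\varepsilon_{s,t}$. The next lemma adapts the arguments of Garland and Kassabov \cite{Garland,Kas} to indefinite forms.

\begin{lemma}\label{lem:Garland}
Let $(W,S)$ be $2$-spherical, and let $V$ be a locally positive Pontryagin module of index $p\geq1$. If $M\geq0$, then $V$ has a non-zero fixed vector. If $M>0$, the fixed vectors contain a maximal negative subspace.
\end{lemma}
\begin{proof}
Given $v\in V$, put $d_s=\varphi(Q_sv,Q_sv)^{1/2}$. For $s\neq t$, the $H_{\{s,t\}}$-module $(1-E_{\{s,t\}})V$ is unitary by \eqref{eq:EJ}. Decomposing it into simple modules gives $\operatorname{Re}\varphi(Q_sv,Q_tv)\geq-\varepsilon_{s,t}d_sd_t$, since the one-dimensional summands contribute non-negatively. If $\mu$ is the least eigenvalue of $M$, we obtain
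$$\varphi(\Delta v,\Delta v)\geq\mu\sum_sd_s^2=\mu\,\varphi(\Delta v,v).$$
For $\mu\geq0$ this excludes negative eigenvalues of $\Delta$, so Lemma~\ref{lem:N} forces a fixed vector.

Let $\mu>0$. If $\Delta v_n$ tends to an isotropic vector, then $Q_sv_n\to0$ in the Hilbert space $V_s$ for every $s$, so the limit is zero. Thus $\overline{\Delta V}$ is positive definite. Its orthogonal complement has index $p$ and consists of fixed vectors.
\end{proof}

\subsection{From representations to modules}

Let $G$ be as in the introduction, with $B$ the stabilizer of $c_0$. Let $P_J$ be the stabilizer of the $J$-residue of $c_0$.

\begin{proposition}\label{prop:G0}
Let $V$ be a representation of $G$ of index $p$. There is a chamber-transitive open normal subgroup $G^0$ of finite index such that $V^{B\cap G^0}$ is a locally positive Pontryagin module of index $p$, whose fixed vectors are those of $G^0$.
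\end{proposition}
\begin{proof}
Let $\mathcal N$ be the set of $g\in G$ acting trivially on some maximal negative subspace. It is invariant under conjugation. Orthogonal projection from one maximal negative subspace to another is bijective, so $g\in\mathcal N$ acts trivially on each such subspace that it stabilizes. For spherical $J$, the set $P_J^0=P_J\cap\mathcal N$ is therefore the kernel of the profinite group $P_J$ on an invariant maximal negative subspace. In particular, it is an open normal subgroup of $P_J$. Put $B^0=B\cap\mathcal N$.

We claim that $P_s^0$ acts non-trivially on the $s$-panel of $c_0$. Otherwise, an element of $B^0$ that stabilizes any $s$-panel fixes all of its chambers. Take a reduced word containing $n$ letters $s$, and let $w$ be its value. Following galleries of that type from $c_0$, we see that each $B^0$-orbit in $\{c\mid\delta(c_0,c)=w\}$ has at most $q_w/q_s^n$ elements. But $B$ is transitive on these $q_w$ chambers, so $[B:B^0]\geq q_s^n$. Since $n$ can be arbitrarily large, the claim follows.

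As $P_s$ is $2$-transitive on the panel, $P_s^0$ is transitive on it, and $P_s=BP_s^0$. Hence $P_J=BP_J^0$ for all spherical $J$. We obtain compatible homomorphisms $P_J\to P_J/P^0_J\cong B/B^0$. The Davis realization of $X$ is simply connected, and a chamber is a strict fundamental domain. So $G$ is the direct limit of the spherical $P_J$ by \cite[II.12.21]{BH}, and we get a homomorphism $G\to B/B^0$.

Its kernel $G^0$ meets $P_J$ in $P_J^0$. Thus $G^0$ is chamber-transitive and generated by the $P_s^0$. By \cite[\S4.2 and Proposition~3.2]{CLT}, the space $V^{B^0}$ is a Pontryagin module, on which $1-Q_s$ is the average over $P_s^0$. The image of $1-Q_s$ contains a maximal negative subspace of $V$. So the module has index $p$ and is locally positive.
\end{proof}

Conversely, let $V_0$ be a locally positive Pontryagin module of index $p$. By Corollary~\ref{cor:B} and \cite[Proposition~3.1]{CLT}, the completion $\overline{\Ind}(V_0)$ is a representation of index $p$. The $B$-average of $\one_c\otimes v$ is $\one_{c_0}\otimes T_{\delta(c_0,c)}v$, so $\overline{\Ind}(V_0)^B=V_0$. Since these vectors generate the representation, \cite[Proposition~3.3]{CLT} shows that
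\begin{equation}\label{eq:irr}
\overline{\Ind}(V_0)\text{ is irreducible if and only if }V_0\text{ is.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Here $G^0=G$, so $V^B$ is locally positive of index $p$. For $v,v'\in V^B$, Weyl-transitivity gives $\varphi(gv,v')=\varphi(T_{\delta(c_0,gc_0)}v,v')$. Hence $\one_{gc_0}\otimes v\mapsto gv$ is an equivariant isometric embedding $\Ind(V^B)\to V$. Its image contains a maximal negative subspace, so the orthogonal complement of the image is a Hilbert space. This proves the first assertion. The second follows from it and \eqref{eq:irr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(i) and Corollary~\ref{cor:E}]
Let $V$ have index $p\geq1$, and apply Lemma~\ref{lem:Garland} to the module of Proposition~\ref{prop:G0}. If $M\geq0$, then $V^{G^0}\neq0$. So if $V$ is irreducible, it is a representation of the finite group $G/G^0$. If $M>0$, then $G$ has a finite orbit, hence a fixed point, in the CAT($0$) space of maximal negative subspaces.
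\end{proof}

\section{Hecke modules of prescribed index}

To finish the proof of Theorem~\ref{thm:D}, it suffices to construct irreducible locally positive Pontryagin modules of the required indices, without non-zero fixed vectors. Indeed, the induced representations are then irreducible by \eqref{eq:irr} and infinite-dimensional by Theorem~\ref{thm:A}.

We call $s$ and $t$ \textbf{neighbours} if $m_{s,t}\geq3$. Two projections $Q_s,Q_t$ are said to satisfy the \textbf{Artin relation} if the operators $q_r-(q_r+1)Q_r$, for $r=s,t$, do. This is a polynomial identity in $Q_s,Q_t$ without constant term. It is void if $m_{s,t}=\infty$.

\subsection{Legs}

The following construction uses the numbers game \cite[\S4.3]{BB} and Deodhar's parabolic modules \cite{Deo}. Related modules appear in \cite{ABR,RV}.

\begin{lemma}\label{lem:leg}
Let $I$ be a non-empty set of neighbours of $s$. There are a Hilbert space $U=U_{s,I}$, orthogonal projections $(Q^U_r)_{r\in S}$ and a vector $u=u_{s,I}$, all defined over $\RR$, with the following properties.
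\begin{enumerate}[label=(\roman*)]
\item The $Q_r^U$ have no common kernel, $\|u\|^2\leq 1/(q_s+1)$, and $Q^U_ru=0$ for $r\notin I$.
\item For $t,t'\in I$ we have $\|Q^U_tu\|^2=\frac{q_t}{(q_s+1)(q_t+1)}$ and $\langle Q^U_tu,Q^U_{t'}u\rangle>0$.
\item The Artin relations hold, except possibly for the pairs $\{s,t\}$ with $t\in I$.
\item Let $\alpha$ be a unit vector of a larger Hilbert space, with projection $u$ on $U$. For $t\in I$, the projections onto $\CC\alpha\perp Q^U_sU$ and $Q^U_tU$ satisfy the Artin relation for $\{s,t\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\beta_r)_{r\in S}$ be the simple roots in the geometric representation of $W$. Define a linear form $\xi$ by $\xi(\beta_s)=-1$, $\xi(\beta_t)=2\cos(\pi/m_{s,t})$ for $t\in I$, and $\xi(\beta_r)=0$ otherwise. Note that $\xi(s\beta_s)=1$, and $\xi(s\beta_t)=0$ for $t\in I$. An inversion of $w$ is a positive root $\beta$ with $w^{-1}\beta<0$. Let $F$ be the set of $w\in W$ such that $\xi$ is positive on all inversions of $w$. It is closed under taking prefixes.

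We claim that $\xi(w\beta_r)\geq0$ whenever $1\neq w\in F$ and $\ell(wr)>\ell(w)$. Choose $r'$ with $\ell(wr')<\ell(w)$, put $J=\{r,r'\}$, and write $w=w_0w_1$ with $w_0$ minimal in $wW_J$. Then $w_1\beta_r$ is a positive root of $W_J$. If $w_0\neq1$ or $s\notin J$, then $\xi\circ w_0$ is non-negative on $\beta_r$ and $\beta_{r'}$, by induction on the length or by definition, and we are done. Otherwise $J=\{s,t\}$, where $w\in W_J$ begins with $t\in I$. Here $\xi$ is non-negative on all positive roots of $W_J$ except $\beta_s$. If $w\beta_r=\beta_s$, then $wr$ is the longest element of $W_J$, and $s\beta_t$ is an inversion of $w$. This contradicts $w\in F$, and proves the claim.

Let $U=\ell^2(F)$, where $w$ has weight $q_w$. Let $1-Q_r^U$ be the weighted average over the sets $F\cap\{w,wr\}$, and let $u=(q_s+1)^{-1/2}\one_{\{1\}}$. Since $F\cap S=I$, we have $Q_r^Uu=0$ for $r\notin I$. For $t\in I$ we have
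$$Q^U_t\one_{\{1\}}=(q_t\one_{\{1\}}-\one_{\{t\}})/(q_t+1),$$
which gives (ii).

Let $J$ be a spherical pair, and let $w_0W_J$ be a coset meeting $F$, with $w_0$ minimal. Suppose first that $w_0\neq1$ or $s\notin J$, and put $J_0=\{r\in J\mid\xi(w_0\beta_r)=0\}$. By the claim, $F\cap w_0W_J$ is the $w_0$-translate of the set of minimal representatives of $W_{J_0}\backslash W_J$. On this set, our operators are those of the right $H_J$-module $E_{J_0}H_J$ in the basis $(E_{J_0}e_w)$. So they satisfy the Artin relation.

There remains $F\cap W_{\{s,t\}}$. If $t\notin I$, this is $\{1\}$, and both projections vanish on it. This proves (iii). If $t\in I$, adjoin to $F$ the point $s$ with weight $1/q_s$. The intersection with $W_{\{s,t\}}$ becomes the $s$-translate of the set of minimal representatives of $W_{\{t\}}\backslash W_{\{s,t\}}$, with proportional weights. So the relation holds on $\ell^2(F\cup\{s\})$. The only change in the two projections is that the image of $Q^U_s$ gains the unit vector $(q_s+1)^{-1/2}(\one_{\{1\}}-q_s\one_{\{s\}})$. This proves (iv).

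The common kernel of the $Q_r^U$ consists of constant functions. Replacing $U$ by its orthogonal complement, and $u$ by its projection, gives (i) and preserves (ii)--(iv).
\end{proof}

\subsection{Patterns}

A \textbf{pattern} consists of a finite-dimensional Hilbert space $K=\bigoplus_{s\in S}K_s$, of subspaces $K_{s,I}\leq K_s$ indexed as in Lemma~\ref{lem:leg}, and of a self-adjoint operator $C$ on $K$. We require the block $C_{s,t}\colon K_t\to K_s$ to vanish unless $s,t$ are neighbours. For neighbours with $m_{s,t}<\infty$, we also require that:
\begin{itemize}
\item the non-zero singular values of $C_{s,t}$ are among the $\varepsilon^{(l)}_{s,t}$;
\item the subspaces $\im C_{s,t}$ and $K_{s,I}$, for $I\ni t$, are pairwise orthogonal, and they span $K_s$ if $m_{s,t}=3$.
\end{itemize}
When all $K_{s,I}$ vanish, this amounts to gluing dihedral representations along the diagram, as done for Coxeter groups in \cite{Hu}.

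Let $\Pi_{s,I}$ be the projection of $K$ onto $K_{s,I}$. Put
$$U=\bigoplus_{s,I}U_{s,I}\otimes K_{s,I},\qquad jk=\sum_{s,I}u_{s,I}\otimes\Pi_{s,I}k\quad(k\in K),$$
$$Z=1-C-j^*j=1-C-\sum_{s,I}\|u_{s,I}\|^2\,\Pi_{s,I}.$$
The \textbf{index} of the pattern is the number of negative eigenvalues of $Z$. The pattern is \textbf{positive} if $Z\geq0$.

Equip $K\oplus U$ with the form $\varphi$ given by $Z\oplus1$, and put $\alpha(k)=(k,jk)$. Then $\varphi(\alpha(k),\alpha(k'))=\langle(1-C)k,k'\rangle$. The subspace $\alpha(K_r)\perp Q^U_rU$ is positive definite, and the $\varphi$-orthogonal projection onto it is
\begin{equation}\label{eq:Q}
Q_r(k,y)=\alpha\big((Zk+j^*y)_r\big)+(0,Q_r^Uy).
\end{equation}

\begin{proposition}\label{prop:pattern}
These projections make $K\oplus U$ a Hermitian $H$-module. Its quotient by the radical $\ker Z$ is a locally positive Pontryagin module without non-zero fixed vectors, whose index is that of the pattern.
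\end{proposition}
\begin{proof}
Let $m_{s,t}<\infty$. The images of $Q_s$ and $Q_t$ split compatibly into the following pieces, which are positive definite and pairwise orthogonal.
\begin{enumerate}
\item The space $\alpha(\im C_{s,t})+\alpha(\im C_{t,s})$.
\item For $I\ni t$, the space $\alpha(K_{s,I})+(Q^U_sU_{s,I}+Q^U_tU_{s,I})\otimes K_{s,I}$, and likewise with $s$ and $t$ exchanged.
\item The space $Q^U_sU'+Q^U_tU'$, for each of the other summands $U'$ of $U$.
\item The images under $\alpha$ of what remains of $K_s$ and of $K_t$.
\end{enumerate}
So the Artin relation may be checked piece by piece. The first piece is a sum of two-dimensional modules, by the singular value decomposition. The second and third are covered by Lemma~\ref{lem:leg}(iv) and (iii). The fourth occurs only for even $m_{s,t}$, and is then a sum of one-dimensional modules.

If $(k,y)$ is fixed modulo the radical, then each $Q_r(k,y)$ is isotropic, hence zero. By \eqref{eq:Q} and Lemma~\ref{lem:leg}(i), we get $y=0$ and $Zk=0$.
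\end{proof}

Put $\Delta^U=\sum_rQ_r^U$. For $\lambda<0$, define
$$j_\lambda=\lambda(\lambda-\Delta^U)^{-1}j,\qquad Z(\lambda)=Z-\lambda+j^*j_\lambda.$$
Then $j^*j_\lambda$ is a non-negative combination of the $\Pi_{s,I}$, so $Z(\lambda)>Z$. Also $j_\lambda\to j$ as $\lambda\to-\infty$. By \eqref{eq:Q}, the $\lambda$-eigenvectors of $\Delta$ are the vectors $v=(k,j_\lambda k)$ with $Z(\lambda)k=0$, and they satisfy
\begin{equation}\label{eq:eigen}
Q_rv=\lambda\,\alpha(k_r)+(0,Q_r^Uj_\lambda k).
\end{equation}

\subsection{From index one to arbitrary index}

Consider a real analytic family of patterns of index one on a fixed space $K\oplus U$, with parameter $\theta$ in a connected open set $\Omega\subseteq\RR^2$. We call it \textbf{amplifiable} if the following holds for all $\theta\in\Omega$, all $p\geq1$ and all Hermitian $p\times p$ matrices $A_1,A_2$. There is an analytic curve of patterns of index $\leq p$ on $(K\oplus U)\otimes\CC^p$, along which $Y=C$ and $Y=j$ have expansions
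\begin{equation}\label{eq:exp}
Y(\theta)\otimes1+\epsilon\sum_{i=1,2}\partial_iY(\theta)\otimes A_i+O(\epsilon^2).
\end{equation}
In the examples below, the curve is obtained by substituting $\theta_i+\epsilon A_i$ for $\theta_i$.

By Lemma~\ref{lem:N}, the operator $\Delta$ has a unique negative eigenvalue $\lambda(\theta)$, which is simple and isolated. If $v$ is an eigenvector, the \textbf{moments}
$$f_b(\theta)=\varphi(bv,v)/\varphi(v,v)\qquad(b\in H)$$
are analytic functions on $\Omega$, and $f_\Delta=\lambda$. We call the family \textbf{degenerate} if $d\lambda\wedge df_b\equiv0$ for all $b$. In that case, near any point where $d\lambda\neq0$, every moment is a function of $\lambda$.

\begin{lemma}\label{lem:amp}
If there is a non-degenerate amplifiable family, then for every $p\geq1$ there are uncountably many inequivalent irreducible locally positive Pontryagin modules of index $p$ without non-zero fixed vectors.
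\end{lemma}
\begin{proof}
Choose $\theta$ and $b$ with $d\lambda\wedge df_b\neq0$ at $\theta$, and choose $A_1,A_2$ generating $M_p(\CC)$. Expansions of the shape \eqref{eq:exp} are preserved by sums, products, adjoints and inverses. They therefore hold for the form, for the elements of $H$, and for the Riesz projection of $\Delta$ near $\lambda(\theta)$. That projection has rank $p$. Since the index is at most $p$, its image is the space $N$ of Lemma~\ref{lem:N}. Identify $N$ with $\CC^p$ by projecting $v\otimes\CC^p$. The compression of any $a\in H$ to $N$ is then
$$f_a(\theta)+\epsilon\sum_i\partial_if_a(\theta)A_i+O(\epsilon^2).$$
Taking $a=1,\Delta,b$, we see that the compressions span a space containing $A_1+O(\epsilon)$ and $A_2+O(\epsilon)$. For small $\epsilon\neq0$ they act irreducibly, and Lemma~\ref{lem:N} applies. After adding scalars to the $A_i$, we may assume that the trace of $\Delta$ on $N$ is a non-constant function of $\epsilon$. This gives uncountably many classes.
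\end{proof}

\subsection{Types that are not $2$-spherical}

Let $m_{s,t}=\infty$. Put $K_t=\CC$, $K_s=\CC^2$, and $K_r=0$ otherwise. Let $K_{t,I}=K_t$, where $I$ is the set of all neighbours of $t$. Let $I_1$ be the set of all neighbours of $s$, and $I_2=I_1\setminus\{t\}$. Let $K_{s,I_i}$ be the $i$-th coordinate axis, omitting $I_2$ if it is empty. The other $K_{r,I}$ are zero. Finally, let $C_{s,t}$ be the column $(\theta_1,\theta_2)$.

Since $Z$ is positive on $K_s$, the index is at most one, and it is at most $p$ after substituting $p\times p$ matrices. For large $\theta$ it equals one. By Proposition~\ref{prop:pattern} and Lemma~\ref{lem:N}, this proves Theorem~\ref{thm:D}(ii) for these types.

Now let $|S|\geq3$. Exchanging $s$ and $t$ if necessary, we can choose $t'\in I_2$. The eigenvector has $k_t=1$ and $k_s=(h_1\theta_1,h_2\theta_2)$, where the $h_i>0$ depend only on $\lambda$. Let $n_0,n_1,n_2$ be the squares of these three coordinates. By \eqref{eq:eigen}, the numbers
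$$\lambda^{-2}\varphi(Q_tv,v),\qquad\lambda^{-2}\varphi(Q_sv,v),\qquad\varphi(Q_tv,Q_{t'}v)$$
are linear forms in $(n_0,n_1,n_2)$, whose coefficients are analytic functions of $\lambda<0$. As $\lambda\to-\infty$, the coefficient vectors are
$$(1,0,0)+O(\lambda^{-2}),\qquad(0,1,1)+O(\lambda^{-2}),\qquad(O(\lambda),\,c+o(1),\,o(1)),$$
with $c>0$ by Lemma~\ref{lem:leg}(ii). So they are independent for $\lambda$ outside a discrete set. For such $\lambda$, the moments determine $\theta_1^2$ and $\theta_2^2$, and cannot all be constant along a curve. Moreover $\lambda(\theta)$ is not constant, because for fixed $\lambda<0$ the polynomial $\det Z(\lambda)$ is non-zero at $\theta=0$. The family is thus non-degenerate, and Lemma~\ref{lem:amp} proves Theorem~\ref{thm:D}(iii) for these types.

\subsection{Minimal patterns}

Assume from now on that $(W,S)$ is irreducible and $2$-spherical, and that $M$ is not positive semi-definite.

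A \textbf{simple pattern} is given by a connected subset $J$ of the Coxeter diagram and, for each $r\in J$, a partition of the neighbours of $r$ outside $J$. The parts are called the \textbf{legs} at $r$. We put $K_r=\CC$ and $C_{r,r'}=\varepsilon_{r,r'}$ for distinct $r,r'\in J$, and $K_{r,I}=K_r$ for each leg $I$ at $r$. All other data are zero. If the entries of $C$ are multiplied by scalars of modulus $\leq1$, the resulting Hermitian matrix $Z'$ satisfies
\begin{equation}\label{eq:abs}
\langle Z'k,k\rangle\geq\langle Z|k|,|k|\rangle,
\end{equation}
where $|k|=(|k_r|)_r$. The same holds for $Z'(\lambda)$ and $Z(\lambda)$.

For $J=S$ we have $Z=M$. So we can choose a non-positive simple pattern $\cP$ with the least number of vertices and, among those, the least number of legs. Let $J$ be its vertex set. Deleting $t\in J$, and adding the leg $\{t\}$ at each of its neighbours in $J$, leaves a direct sum of smaller simple patterns. These are positive. Since legs only decrease $Z$, we obtain
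\begin{equation}\label{eq:min}
Z\geq0\text{ on the hyperplane }\{k_t=0\},\text{ for every }t\in J.
\end{equation}
So $\cP$ has index one. This completes the proof of Theorem~\ref{thm:D}(ii).

By Lemma~\ref{lem:amp}, the next two propositions complete the proof of Theorem~\ref{thm:D}(iii). In both, we enlarge one space $K_s$. To \textbf{attach} an edge or a leg to a unit vector $\zeta\in K_s$ means to let $\CC\zeta$ play the role of the former line $K_s$ for it.

\begin{proposition}\label{prop:cycle}
If the diagram of $J$ contains a cycle, there is a non-degenerate amplifiable family.
\end{proposition}
\begin{proof}
Let $\{s,t\}$ be an edge of a cycle, and let $K_s=\CC^2$. Attach to the first basis vector all edges and legs of $\cP$ at $s$, except the edge to $t$. Attach to the second a leg made of all neighbours of $s$ other than $t$. Attach the edge to $t$ to the first column, and the leg $\{t\}$ to the second column, of
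$$\begin{pmatrix}e^{i\theta_2}&0\\0&1\end{pmatrix}\begin{pmatrix}\cos\theta_1&-\sin\theta_1\\ \sin\theta_1&\cos\theta_1\end{pmatrix}.$$
On $\{k_t=0\}$, replacing $\Pi_{s,\{t\}}$ by the identity of $K_s$ decreases $Z$. The result is the direct sum of the positive patterns used for \eqref{eq:min} and of a scalar $\geq1-2/(q_s+1)>0$. So the index is at most one, and by the same argument it is at most $p$ after substituting matrices. We get an amplifiable family on a disc $\Omega$ around $0$.

If $\theta_1\in\{0,\pi\}$, the pattern is, up to a positive summand, $\cP$ with $C_{s,t}$ multiplied by $\omega=e^{i\theta_2}\cos\theta_1$. Let $k\neq0$ lie in the kernel of the corresponding matrix $Z'(\lambda)$. By \eqref{eq:abs} and \eqref{eq:min}, no $k_r$ with $r\in J$ vanishes. Hence the product, around the cycle, of the numbers
$$c_{r,r'}=\langle C_{r',r}k_r,k_{r'}\rangle$$
is a positive multiple of $\omega^{\pm1}$.

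We claim that $\lambda(\theta_1,0)$ is not constant. If it were equal to $\lambda_0$, then by analyticity $\lambda_0$ would also be an eigenvalue at $\theta=(\pi,0)$, where $\omega=-1$. There the $c_{r,r'}$ are not all positive, so that
$$0=\langle Z'(\lambda_0)k,k\rangle>\langle Z(\lambda_0)|k|,|k|\rangle.$$
But the matrix $Z(\lambda_0)$ of $\cP$ is singular and is positive definite on a hyperplane, so it is positive semi-definite. This contradiction proves the claim.

Since the spaces $U_{r,I}$ and their data are real, \eqref{eq:eigen} gives, for all $\theta\in\Omega$,
$$\operatorname{Im}\varphi(Q_rv,Q_{r'}v)=-\lambda^2\operatorname{Im}c_{r,r'}.$$
After normalization, the left side is a moment, and it vanishes for $\theta_2=0$. Suppose that the family is degenerate. Then this moment vanishes near any point $(\theta_1,0)$ with $\partial_1\lambda\neq0$, and hence on $\Omega$. So all $c_{r,r'}$ are real. This is false for $\theta_1=0$ and small $\theta_2\neq0$.
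\end{proof}

\subsection{The case of a tree}

Suppose that the diagram of $J$ is a tree. The \textbf{directions} at $r\in J$ are the legs at $r$ and the edges of $J$ at $r$. Let $d_r$ be their number. Each neighbour of $r$ occurs in exactly one direction. An edge has \textbf{weight} $0$, $1$ or $2$ according to whether its label is $3$, $4$ or $\geq6$. Legs have weight $0$. The \textbf{complexity} of $\cP$ is
$$\kappa=\text{(total weight)}+\sum_{r\in J}\max(d_r-2,0).$$
A \textbf{branch} at $s$ is a set of $n\geq1$ directions at $s$, together with everything beyond them. Its complexity is defined by the same formula, with $s$ contributing $n-1$. The complexities of two complementary branches at $s$ add up to $\kappa$.

The next lemma is the only place where $q_s\geq3$ is needed.

\begin{lemma}\label{lem:kappa}
If $q_s\geq3$ for all $s$, then $\kappa\geq3$.
\end{lemma}
\begin{proof}
The number $\varepsilon_{s,t}$ is non-increasing in $q_s$ and $q_t$. So an edge of weight $w$ has $\varepsilon_{s,t}^2\leq3(w+1)/16$. For the label $8$, we use here that $2q_sq_t$ is a square \cite{FH}. This forces $\max(q_s,q_t)\geq6$, and $\varepsilon_{s,t}^2\leq15/28<9/16$.

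Suppose that $\kappa\leq2$. Adding formal legs if necessary, assume that $\kappa=2$. For a direction $h$, let $n_h\in\{1,2,3\}$ be one plus the complexity of the branch it spans. At every vertex $r$ we have
$$\sum_hn_h=d_r+2-\max(d_r-2,0)\leq4.$$
A leg has $n_h/4=1/4\geq\|u_{r,I}\|^2$. The two directions along an edge of weight $w$ satisfy $n_h+n_{h'}=4+w$, whence $n_hn_{h'}\geq3(w+1)$. Therefore
$$\langle Zk,k\rangle\geq\sum_{\text{edges }\{r,r'\}}\Big(\frac{n_h}4|k_r|^2-2\varepsilon_{r,r'}|k_rk_{r'}|+\frac{n_{h'}}4|k_{r'}|^2\Big)\geq0,$$
contrary to the choice of $\cP$.
\end{proof}

A \textbf{tip} is a branch spanned by one edge of positive weight, or by two directions of weight $0$, in which nothing further contributes to the complexity. Every branch of positive complexity contains a tip, as one sees by taking a contribution farthest from the root. To \textbf{collapse} a tip at $r$ is to replace it by a single leg, made of the neighbours of $r$ occurring in its directions. This yields a smaller simple pattern.

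Collapsing can be detected by a word in the generators. Suppose that the tip lies in a branch at $s$, and let $s,r_1,\dots,r_n=r$ be the path to it. Put $a=Q_{r_n}\cdots Q_{r_1}$, and write $\alpha_r$ for the image of $1\in K_r$ under $\alpha$. Then $a\alpha_s$ is a non-zero multiple of $\alpha_r$. The \textbf{test} of the tip is $b=a^*Q_ta$ if the tip is spanned by an edge $\{r,t\}$. It is $b=a^*Q_{t'}Q_ta$ if the tip is spanned by two directions, in which $t$ and $t'$ respectively occur. The test does not involve $Q_s$. By Lemma~\ref{lem:leg}(ii), collapsing changes $\varphi(b\alpha_s,\alpha_s)$. Indeed, in the first case $\varphi(Q_t\alpha_r,\alpha_r)$ drops below $\varepsilon_{r,t}^2$. In the second case $\varphi(Q_t\alpha_r,Q_{t'}\alpha_r)$ passes from $0$ to a positive number.

\begin{proposition}\label{prop:tree}
If $\kappa\geq3$, there is a non-degenerate amplifiable family.
\end{proposition}
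\begin{proof}
We first split $\cP$ into complementary branches $L_0,R_0$ at a vertex $s$, and define two variants of $R_0$.
\begin{enumerate}[label=(\arabic*)]
\item If all tips of $\cP$ have complexity $1$, let $L_0$ be a tip. Then $R_0$ has complexity $\geq2$. Let $R_1$ be obtained from $R_0$, and $R_2$ from $R_1$, by collapsing a tip.
\item Otherwise, let $R_0$ be a tip spanned by an edge $\{s,t\}$ of weight $2$. Let $R_1$ be $R_0$ with $C_{s,t}=\varepsilon^{(2)}_{s,t}$, and let $R_2$ be empty. This is allowed since $m_{s,t}$ is even.
\end{enumerate}
In both cases $L_0$ contains a tip, and we collapse one to get $L_1$. Write $(L_i,R_j)$ for the pattern formed by two of these branches. By minimality and \eqref{eq:abs}, the patterns $(L_0,R_2)$ and $(L_1,R_j)$, for $j=0,1,2$, are positive.

\medskip
Let $K_s=\CC^3$, with coordinates numbered $0,1,2$. Attach a copy of $R_j$ to the $j$-th basis vector. Let $O$ be the product of the rotations by $\theta_1$ and $\theta_2$ in the coordinate planes $(0,1)$ and $(0,2)$. Attach $L_0$ to the column $\eta$ of $O$ numbered $0$, and a copy of $L_1$ to each of the other two columns. Different copies have their own lines at the vertices $r\neq s$.

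On the hyperplane $\{k_s\perp\eta\}$, the form $Z$ is a direct sum of two forms. One is a restriction of the form of $\bigoplus_j(L_1,R_j)$. The other is the restriction of the form of $\cP$ to the vertices $r\neq s$ of $L_0$. Both are positive semi-definite. So the index is at most one, and likewise at most $p$ after substituting matrices. We get an amplifiable family near $\theta=0$, locally parametrized by the real unit vector $\eta$. The pattern is positive for $\eta=(0,0,1)$. So for fixed $\lambda<0$, the analytic function $\det Z(\lambda)$ of $\theta$ is not identically zero. Hence $\lambda(\theta)$ is not constant.

The Schur complement of $Z(\lambda)$ on $K_s$ has the form $D-g\,\eta\eta^*$, where the scalar $g$ and the diagonal matrix $D$ depend only on $\lambda$. Here $D$ is the corresponding Schur complement for $\bigoplus_j(L_1,R_j)$, so $D>0$. We may thus normalize the eigenvector $v$ so that $x=k_s$ satisfies
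\begin{equation}\label{eq:x}
x=D^{-1}\eta,\qquad g\,\langle x,\eta\rangle=1.
\end{equation}

\medskip
For $\rho\in\{L_0,L_1,R_0,R_1,R_2\}$, let $n_\rho=\sum|\langle x,\zeta\rangle|^2$, summed over the vectors $\zeta$ to which $\rho$ is attached. Then
\begin{equation}\label{eq:n}
n_{L_0}+n_{L_1}=\|x\|^2=n_{R_0}+n_{R_1}+n_{R_2}.
\end{equation}
Solve the eigenvalue equation away from $K_s$. This shows that the coordinates of $v$ in a copy of $\rho$ are $\langle x,\zeta\rangle$ times a vector depending only on $\rho$ and $\lambda$. These vectors are analytic in $\lambda<0$, and as $\lambda\to-\infty$ the resulting expression for $v$ tends to $\alpha(x)$. For $r\neq s$, the projection $Q_r$ is a sum of projections belonging to the various copies, and projections belonging to different copies have product zero. So for a non-empty word $b$ in the $Q_r$ with $r\neq s$, we have
$$\varphi(bv,v)=\sum_\rho\gamma_\rho(b,\lambda)\,n_\rho.$$
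Here $\gamma_\rho(b,\lambda)$ is analytic in $\lambda$, and tends at $-\infty$ to the contribution of the branch $\rho$ to $\varphi(b\alpha_s,\alpha_s)$. By \eqref{eq:eigen}, the number $\lambda^{-2}\varphi(Q_sv,v)$ is also a linear form in the $n_\rho$ with analytic coefficients, and this form tends to $\|x\|^2$. In the limit, the test of the tip collapsed in $L_0$ has distinct coefficients at $L_0$ and $L_1$, and coefficient zero at each $R_j$.

Suppose that the family is degenerate. Then for an interval of values of $\lambda$, there is an arc of vectors $\eta$ along which all moments are constant.

\medskip
In case (1), consider also the tests of the two tips collapsed in $R_0$ and $R_1$. In the limit, both have coefficient zero at $L_0$ and $L_1$. The first separates $R_0$ from $R_1$. The second separates $R_1$ from $R_2$, and has the same coefficient at $R_0$ and $R_1$. Indeed, an edge of $R_1$ is an edge of $R_0$, and neighbours in different directions of $R_1$ are in different directions of $R_0$. Our four linear forms are therefore independent in the limit, on the four-dimensional space defined by \eqref{eq:n}. So they are independent for $\lambda$ outside a discrete set. For such $\lambda$, the vector $(n_\rho)$ is constant up to a scalar along the arc. By \eqref{eq:x}, the $\eta_j^2$ are then constant, which is absurd.

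\medskip
In case (2), let $c_0>c_1>c_2=0$ be the values of $C_{s,t}^2$ in $R_0,R_1,R_2$. Then $\gamma_{R_j}=(c_j/c_0)\gamma_{R_0}$. So the above linear forms depend only on $n_{L_0}$, $n_{L_1}$ and $\sum_jc_jn_{R_j}$. The three forms given by $Q_s$, by $Q_t$ and by the test for $L_0$ are independent in the limit, and hence for $\lambda$ outside a discrete set. For such $\lambda$, the ratio $n_{L_0}/\|x\|^2$ is constant along the arc. By \eqref{eq:x}, the sums $\sum_jD_j^{-m}\eta_j^2$ are then constant for $m=0,1,2$. The diagonal entries of $D$ have the form $D_j=D_2-c_jh$ with $h>0$, so they are distinct. By Vandermonde's determinant, the $\eta_j^2$ are again constant. This contradiction ends the proof.
\end{proof}

\end{document}
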